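\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\VQ}[1]{\langle #1\rangle}
\newcommand{\pa}{\underline{\alpha}}
\newcommand{\pC}{\underline{C}}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\osc}{osc}

\title{The whole 2-microlocal frontier of continuous martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
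Balan\c{c}a and Herbin expressed the non-negative part of the pseudo 2-microlocal frontier of a continuous local martingale $M$ through its quadratic variation. We determine how far their formula extends. On its original range, it holds for the classic frontier at all times, with no further condition. It holds on the whole real line at $\dd\VQ M$-almost every time, and we find the optimal Hausdorff dimension bound for the image under $\VQ M$ of the exceptional times, in terms of the H\"older and weak scaling exponents. Exceptional times cannot be avoided: for some diffusions they have full Lebesgue measure. Finally, we characterize the functions which occur as the frontier of a continuous martingale.
\end{abstract}

\section{Introduction}

The regularity of a sample path at a typical time often differs from its regularity at exceptional times. The fast points of Brownian motion \cite{OT} and the multifractal structure of L\'evy processes \cite{Jaf} are classical instances, and Gaussian wavelet series provide a recent one \cite{EJV}. Such results are usually phrased in terms of moduli of continuity or pointwise H\"older exponents. These measure the size of increments, but ignore the cancellations which take place when a path is integrated.

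For example, $|u|^{1/2}$ and $|u|^{1/2}\sin(1/u)$ both have exponent $1/2$ at the origin, whereas their primitives have exponents $3/2$ and $5/2$. The first singularity is a \emph{cusp} and the second is \emph{oscillating}. The \emph{2-microlocal frontier} $s'\mapsto\sigma_{f,t}(s')$, built on the spaces of Bony \cite{Bony}, tells them apart. Integration raises the frontier by one, so the pointwise regularity of the primitives of $f$ is recorded in the part of the frontier lying below the horizontal axis.

The stochastic theory started with Herbin and L\'evy V\'ehel \cite{HLV}, who treated Gaussian processes and Wiener integrals. Balan\c{c}a and Herbin \cite[Theorem 4.1]{BH} then proved that a continuous local martingale $M$ satisfies, almost surely for all $t$,
\begin{equation}\label{eq:BH}
\forall s'\ge-\pa_{M,t};\qquad \Sigma_{M,t}(s')=\tfrac12\Sigma_{\VQ M,t}(2s').
\end{equation}
Here $\Sigma$ and $\pa$ are the \emph{pseudo} frontier and pointwise exponent, in whose definitions no polynomial is subtracted. They obtained the classic frontier under the extra condition $\Sigma_{M,t}(s')<2+s'$ \cite[Corollary 4.4]{BH}. The range in \eqref{eq:BH} leaves out the negative part of the frontier. That part was later studied for L\'evy processes by Balan\c{c}a \cite{Bal}, who found oscillating singularities and estimated their dimension. To our knowledge, \eqref{eq:BH} has remained the best result for general continuous martingales.

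The statement one would like is
\begin{equation}\label{eq:full}
\forall s'\in\R;\qquad \sigma_{M,t}(s')=\Sigma_{M,t}(s')=\tfrac12\Sigma_{\VQ M,t}(2s').
\end{equation}
We determine to what extent it is true. Theorem \ref{th:all} proves both equalities at all times on the range of \eqref{eq:BH}. It also shows that \eqref{eq:full} holds exactly when the weak scaling exponent $\beta_{M,t}$ equals the H\"older exponent $\alpha_{M,t}$. Our main result, Theorem \ref{th:dim}, states that almost surely, for all $0\le a<b\le\infty$,
\begin{equation}\label{eq:D}
\dimH\bigl\{\VQ M_t:\alpha_{M,t}\le a,\ \beta_{M,t}\ge b\bigr\}\le D(a,b):=
\begin{cases}
\dfrac12+\dfrac{a(1-b)}{2b(1-a)}&\text{if } b\le\frac12;\\[3mm]
\dfrac12+\dfrac{a(1-b)^2}{2b^2(1-a)}&\text{if }\frac12<b<1;\\[3mm]
\dfrac12&\text{if } b\ge1,
\end{cases}
\end{equation}
and that for each pair $(a,b)$ some martingale attains this bound. Since $D(a,b)<1$, every continuous local martingale satisfies \eqref{eq:full} at $\dd\VQ M$-almost every time.

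The formula is not true at all times. Example \ref{ex:sticky} shows that it fails for sticky Brownian motion, and that it may fail at Lebesgue-almost every time. Theorem \ref{th:class} describes all possible frontiers at a point. In particular, outside the range of \eqref{eq:BH}, every concave continuation with slopes at most $1$ occurs. Moreover, two martingales with the same quadratic variation may have different frontiers, so no other formula in terms of $\VQ M$ can hold at all times either.

Section \ref{sec:prelim} contains the definitions and some deterministic facts. Section \ref{sec:all} deals with the statements valid at all times, Section \ref{sec:dim} with the exceptional set, and Section \ref{sec:class} with prescribed frontiers. Technical lemmas are proved in Appendix \ref{sec:app}.

\section{Preliminaries: classic and pseudo 2-microlocal analysis}\label{sec:prelim}

The functions analysed below are continuous on $\R$; processes are extended to negative times by their initial value. Given a point $t$, we write
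\[
\Delta=\Delta(u,v)=|u-t|+|v-t|,\qquad f_0=f-f(t),\qquad f_{m+1}(u)=\int_t^uf_m(v)\,\dd v.
\]
The length of an interval $I$ is $|I|$, and $\osc_If=\sup_If-\inf_If$. The letter $C$ denotes a finite constant, possibly random, which may change from line to line. We use the time-domain definitions of \cite{BH}, which go back to \cite{SLV,Ech} in the classic case.

\begin{definition}
Let $\sigma<1$, $s'\in\R$ and $m=-\lfloor\sigma\rfloor$. The function $f$ belongs to $C^{\sigma,s'}_t$ if, for some polynomial $P$, the function $G=f_m-P$ satisfies
\begin{equation}\label{eq:def}
|G(u)-G(v)|\le C|u-v|^{\sigma+m}\Delta^{-s'}
\end{equation}
for all distinct $u,v$ near $t$. It belongs to the pseudo space $\pC^{\sigma,s'}_t$ if one can take $P=0$.
\end{definition}

For $\sigma\ge1$, the pseudo space is defined by \eqref{eq:def} with $m=0$ and $P=0$, and the classic space is defined through derivatives. About the latter we only need that the spaces decrease as $\sigma$ increases. The classic and pseudo frontiers are
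\[
\sigma_{f,t}(s')=\sup\{\sigma:f\in C_t^{\sigma,s'}\},\qquad
\Sigma_{f,t}(s')=\sup\{\sigma:f\in\pC_t^{\sigma,s'}\},
\]
and $\Sigma_{f,t}\le\sigma_{f,t}$. Unless it is identically $+\infty$, the classic frontier is finite, concave, non-decreasing and $1$-Lipschitz (see \cite{Mey,Ech} or \cite[Section 2]{BH}).

The pointwise exponent $\alpha_{f,t}$ is the supremum of the $\gamma\ge0$ such that $f(u)-P(u)=O(|u-t|^\gamma)$ for some polynomial $P$. Imposing $P=f(t)$ gives the pseudo exponent $\pa_{f,t}\le\alpha_{f,t}$. Meyer's \emph{weak scaling exponent} \cite{Mey} is
\[
\beta_{f,t}=\sup_{s'\in\R}\bigl(\sigma_{f,t}(s')-s'\bigr)=\lim_{s'\to-\infty}\bigl(\sigma_{f,t}(s')-s'\bigr).
\]

The next three lemmas are elementary. They are proved in Appendix \ref{app:det}.

\begin{lemma}\label{lem:basic}
Let $f$ be continuous and $t,s'\in\R$.
\begin{enumerate}
\item $\Sigma_{f,t}(s')\ge(s'+\pa_{f,t})\wedge0$.
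\item If $f$ is non-decreasing, then $\Sigma_{f,t}(s')\le s'+\pa_{f,t}$.
\item If $f$ is not constant near $t$, then $\Sigma_{f,t}(s')\le1$.
\item If $b\ge0$ and $\int_{t-r}^{t+r}|f(u)-f(t)|\,\dd u=O(r^{1+b})$, then $\Sigma_{f,t}(-1-b)\ge-1$. In particular, $\beta_{f,t}\ge b$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:osc}
Let $G$ be continuous and $\eta\ge0$. If $|G(u)-G(v)|\le C|u-v|^\eta\Delta^{-s'}$ for all $u<v$ near $t$, then $\osc_{[u,v]}G$ satisfies the same bound, with another constant.
\end{lemma}

\begin{lemma}\label{lem:kernel}
Let $f$ be continuous and $b>0$.
\begin{enumerate}
\item Let $\varphi\in C_c^\infty(\R)$ have integral $1$ and vanishing moments of orders $1,\dots,\lfloor b\rfloor$. If $\beta_{f,t}>b$, then $\int f(t+ry)\varphi(y)\,\dd y-f(t)=O(r^b)$ as $r\downarrow0$.
\item If $b<1$, the set $\{t\ge0:\beta_{f,t}>b\}$ is covered by countably many bounded sets, on each of which the restriction of $f$ is $b$-H\"older.
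\end{enumerate}
\end{lemma}

\section{Classic 2-microlocal frontier of martingales}\label{sec:all}

From now on, $M$ is a continuous local martingale and
\[
A=\VQ M,\qquad \Phi_t(s')=\tfrac12\Sigma_{A,t}(2s').
\]
We may assume that $M_0=0$. By the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY}, $M=B\circ A$ for a Brownian motion $B$, defined if necessary on a product extension of the probability space. Almost sure statements about $(M,A)$ pass back to the original space by Fubini's theorem.

\begin{theorem}\label{th:all}
Almost surely, for all $t\ge0$, we have $\alpha_{M,t}=\pa_{M,t}=\frac12\pa_{A,t}$ and
\begin{align}
\forall s'\ge-\alpha_{M,t};\qquad&\sigma_{M,t}(s')=\Sigma_{M,t}(s')=\Phi_t(s'),\label{eq:right}\\
\forall s'\le-\alpha_{M,t};\qquad&\sigma_{M,t}(s')\ge\Sigma_{M,t}(s')\ge\Phi_t(s')=s'+\alpha_{M,t}.\label{eq:left}
\end{align}
Consequently $\beta_{M,t}\ge\alpha_{M,t}$, with equality if and only if \eqref{eq:full} holds at $t$.
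\end{theorem}

We need three uniform properties of Brownian paths. Let $\cN_\lambda(S)$ be the least number of closed intervals of length $\lambda$ which cover $S$.

\begin{lemma}\label{lem:BM}
Almost surely, for all $T,\eps>0$ there is $C$ such that, for every non-degenerate compact interval $J\subset[0,T]$:
\begin{enumerate}
\item $\osc_JB\le C|J|^{1/2-\eps}$;
\item both $B$ and $-B$ have an increment at least $C^{-1}|J|^{1/2+\eps}$ over some subinterval of $J$;
\item for all $z\in\R$ and $0<\lambda\le|J|\wedge1$,
\[
\cN_\lambda\bigl(\{x\in J:|B_x-z|\le\lambda^{1/2}\}\bigr)\le C\lambda^{-\eps}(|J|/\lambda)^{1/2}.
\]
\end{enumerate}
\end{lemma}

The first two properties are classical. The third is a form of the scaled local time estimate of Angel, Balka, M\'ath\'e and Peres \cite{ABMP}. A proof is included in Appendix \ref{app:BM}.

The proof of Theorem \ref{th:all} follows the time-change method of \cite{BH}. To handle polynomials, we use the fact that a monotone function cannot cancel increments of both signs. This device is applied to monotone drifts in \cite[Proposition 4.5]{BH}.

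\begin{proof}[Proof of Theorem \ref{th:all}]
We work on the event of Lemma \ref{lem:BM}. If $A$ is constant near $t$, so is $M$, and all exponents and frontiers are infinite. Assume that it is not, so that $\Phi_t\le\frac12$.

For every polynomial $P$, every $\eps\in(0,\frac12)$ and all $u<v$ near $t$, we claim that
\begin{equation}\label{eq:key}
\osc_{[u,v]}M\le C(A_v-A_u)^{1/2-\eps},\qquad
\osc_{[u,v]}(M-P)\ge C^{-1}(A_v-A_u)^{1/2+\eps}.
\end{equation}
The first bound is Lemma \ref{lem:BM}(1). For the second, note that $P$ is monotone on each side of $t$ near $t$. Hence $[u,v]$ has a subinterval $I$ on which $P$ is monotone and $|A(I)|\ge\frac12(A_v-A_u)$. By Lemma \ref{lem:BM}(2) applied to $A(I)$, the path $M$ has increments of both signs within $I$ whose size is at least $C^{-1}(A_v-A_u)^{1/2+\eps}$. Subtracting $P$ cannot reduce both, which proves the claim.

Taking $[u,v]=[t-r,t+r]$ in \eqref{eq:key} gives $\frac12\pa_{A,t}\le\pa_{M,t}\le\alpha_{M,t}\le\frac12\pa_{A,t}$. Call the common value $\alpha$. By Lemma \ref{lem:basic},
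\begin{equation}\label{eq:sandwich}
(s'+\alpha)\wedge0\le\Phi_t(s')\le s'+\alpha,\qquad \Sigma_{M,t}(s')\ge(s'+\alpha)\wedge0.
\end{equation}
This proves \eqref{eq:left}, and shows that the three functions in \eqref{eq:right} are non-negative for $s'\ge-\alpha$.

Let $0<\sigma'<\sigma<1$. Since $|u-v|\le\Delta\le1$ near $t$, for $\theta<1$ close enough to $1$ we have
\[
\bigl(|u-v|^\sigma\Delta^{-s'}\bigr)^\theta\le|u-v|^{\theta\sigma-(1-\theta)|s'|}\Delta^{-s'}\le|u-v|^{\sigma'}\Delta^{-s'}.
\]
Together with \eqref{eq:key} and Lemma \ref{lem:osc}, this yields
\[
A\in\pC_t^{2\sigma,2s'}\ \Longrightarrow\ M\in\pC_t^{\sigma',s'},\qquad
M\in C_t^{\sigma,s'}\ \Longrightarrow\ A\in\pC_t^{2\sigma',2s'}.
\]
For $s'\ge-\alpha$ we deduce $\Sigma_{M,t}(s')\ge\Phi_t(s')$ and $\sigma_{M,t}(s')\wedge1\le\Phi_t(s')\le\frac12$, which gives \eqref{eq:right}.

Finally, \eqref{eq:sandwich} shows that $\sup_{s'}(\Phi_t(s')-s')=\alpha$. Thus $\beta_{M,t}\ge\alpha$, with equality if \eqref{eq:full} holds. Conversely, if $\beta_{M,t}=\alpha$, then $\sigma_{M,t}(s')\le s'+\alpha$, and the inequalities in \eqref{eq:left} are equalities.
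\end{proof}

The inequality $\beta_{M,t}\ge\alpha_{M,t}$ can be strict for familiar diffusions.

\begin{example}\label{ex:sticky}
Let $L^z$ be the local time of $B$ at level $z$, and let $\mu$ be a locally finite measure on $\R$ with full support. Put $\Gamma_x=\int L_x^z\,\mu(\dd z)$ and $A=\Gamma^{-1}$. The diffusion $M=B\circ A$ is a continuous local martingale with quadratic variation $A$. Suppose that $z$ is an atom of $\mu$ such that
\begin{equation}\label{eq:atom}
\mu\bigl([z-\rho,z+\rho]\setminus\{z\}\bigr)=O(\rho).
\end{equation}
Then almost surely, for Lebesgue-almost every $t$ with $M_t=z$,
\[
\alpha_{M,t}=1\qquad\text{and}\qquad\beta_{M,t}\ge2.
\]

Indeed, the inverse of $L^z$ is a stable subordinator of index $\frac12$. At a fixed positive time, its increments over a lag $y$ are almost surely of size $|y|^{2+o(1)}$. By Fubini's theorem, $|L^z_{x+h}-L^z_x|=|h|^{1/2+o(1)}$ for $\dd L^z$-almost every $x$. Brownian local times are locally H\"older in time of every order below $\frac12$, uniformly in the level \cite[Chapter VI]{RY}. Therefore $|\Gamma_{x+h}-\Gamma_x|=|h|^{1/2+o(1)}$ at such a point $x$. For $t=\Gamma_x$ we get $|A_{t\pm r}-A_t|=r^{2+o(1)}$, so that $\alpha_{M,t}=1$.

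Let $\rho=r^{1-\eps}$ with $r$ small. On $[A_{t-r},A_{t+r}]$ we have $|B-z|\le\rho$, and every local time increases by at most $\rho$. Hence
\[
\int_{t-r}^{t+r}|M_u-z|\,\dd u\le\rho^2\mu\bigl([z-\rho,z+\rho]\setminus\{z\}\bigr)=O(r^{3-3\eps}).
\]
Lemma \ref{lem:basic}(4) gives $\beta_{M,t}\ge2$, and shows that $\Sigma_{M,t}$ also differs from $\Phi_t$. The claim follows because $\Gamma$ maps $\mu(\{z\})\,\dd L^z$ to Lebesgue measure on $\{t:M_t=z\}$.

If $\mu$ is Lebesgue measure plus $\delta_0$, then $M$ is sticky Brownian motion. If $\mu=\sum_{n\ge0}4^{-n}\sum_{k\in\mathbf Z}\delta_{k2^{-n}}$, then every atom satisfies \eqref{eq:atom} and $M$ spends almost all its time on atoms. In that case \eqref{eq:full} fails at Lebesgue-almost every time. The large increments of these paths come from narrow spikes, as for the lacunary singularities of \cite{JM}.
\end{example}

\section{Hausdorff dimension of the exceptional times}\label{sec:dim}

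By Example \ref{ex:sticky}, the exceptional set need not be small in the time scale $t$. We show that it is always small in the intrinsic time scale $A_t$. For $0\le a<b\le\infty$, let
\[
E(a,b)=\{t\ge0:\alpha_{M,t}\le a,\ \beta_{M,t}\ge b\},
\]
and recall the function $D$ from \eqref{eq:D}.

\begin{theorem}\label{th:dim}
Let $M$ be a continuous local martingale. Almost surely, for all $0\le a<b\le\infty$,
\[
\dimH A\bigl(E(a,b)\bigr)\le D(a,b).
\]
Conversely, for each such pair $(a,b)$ there is a continuous martingale for which equality holds almost surely.
\end{theorem}

\begin{corollary}\label{cor:ae}
Let $M$ be a continuous local martingale. Almost surely, for $\dd\VQ M$-almost every $t$,
\[
\forall s'\in\R;\qquad\sigma_{M,t}(s')=\Sigma_{M,t}(s')=\tfrac12\Sigma_{\VQ M,t}(2s').
\]
In particular, this holds at Lebesgue-almost every time for a Brownian integral $\int_0^\cdot H\,\dd W$ whose integrand is non-zero almost everywhere.
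\end{corollary}

\begin{proof}
By Theorem \ref{th:all}, the formula fails on the union of the sets $E(a,b)$ over rational $a<b$. Since $D(a,b)<1$, the image of this union under $A$ is Lebesgue-null. It remains to recall that $A$ maps the measure $\dd A$ to Lebesgue measure on its range.
\end{proof}

We prove the two parts of Theorem \ref{th:dim} separately. For $0<a<b<1$, both use the notation
\[
p=\frac1{2b},\qquad d_b=1\wedge p,\qquad\kappa=\frac{b(1-a)}{a(1-b)}>1,
\]
and the identities
\begin{equation}\label{eq:kappa}
D(a,b)=\frac12+\frac{d_b-1/2}{\kappa},\qquad \kappa p-\frac{\kappa-1}2=\frac1{2a}.
\end{equation}

\subsection{Proof of the upper bound}

The argument is pathwise, on the event of Lemma \ref{lem:BM}. Fix $0<b<1$ and a bounded set $F\subset\R_+$ on which $|M_u-M_v|\le C_F|u-v|^b$. The following estimate localizes the multiscale counting used in \cite{ABMP} for restrictions of finite variation. Its dependence on both intervals $I$ and $J$ is what leads to the optimal exponent.

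\begin{lemma}\label{lem:cover}
For every $\eps>0$ there is $C$ such that, for all compact intervals $I,J$ and all $0<\lambda\le|J|\le1$,
\[
\cN_\lambda\bigl(J\cap A(F\cap I)\bigr)\le C\lambda^{-\eps}\bigl((|J|/\lambda)^{1/2}+|I|\lambda^{-p}\bigr).
\]
\end{lemma}

\begin{proof}
Let $S=J\cap A(F\cap I)$ and fix an integer $k>2/\eps$. We first compare two scales $\lambda\le\lambda''\le\lambda'\le1$.

Define $\rho$ by $C_F\rho^b=(\lambda'')^{1/2}$, and cut $I$ at no more than $|I|/\rho$ points into pieces of length at most $\rho$. Cover $S$ by $\cN_{\lambda'}(S)$ disjoint intervals of length at most $\lambda'$. Split these at the images under $A$ of the cut points, counting each image as a piece of its own. This gives at most $\cN_{\lambda'}(S)+2|I|/\rho$ pieces.

Suppose that two distinct points $A_u,A_v$, with $u,v\in F\cap I$, lie in the same piece. Then no cut point separates $u$ from $v$, so $|u-v|\le\rho$ and $|B_{A_u}-B_{A_v}|\le(\lambda'')^{1/2}$. We may therefore apply Lemma \ref{lem:BM}(3) to an interval of length $\lambda'$ containing the piece. Summing over the pieces gives
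\[
\cN_{\lambda''}(S)\le R\,(\lambda'/\lambda'')^{1/2}\bigl(\cN_{\lambda'}(S)+|I|(\lambda'')^{-p}\bigr),\qquad R=C\lambda^{-1/k^2}\ge1.
\]

Now put $\lambda_i=|J|(\lambda/|J|)^{i/k}$ and $x_i=\lambda_i^{1/2}\cN_{\lambda_i}(S)$ for $0\le i\le k$. We have $x_0\le|J|^{1/2}$ and $\lambda_i/\lambda_{i+1}\le\lambda^{-1/k}$. Since $p>\frac12$,
\[
x_{i+1}\le R\bigl(x_i+|I|\lambda^{-1/(2k)}\lambda^{1/2-p}\bigr).
\]
Hence $x_k\le kR^k\bigl(|J|^{1/2}+|I|\lambda^{-1/(2k)}\lambda^{1/2-p}\bigr)$. As $R^k=C^k\lambda^{-1/k}$, dividing by $\lambda^{1/2}$ proves the lemma.
\end{proof}

Take $I\supset F$ and finitely many intervals $J$ of length $1$. Comparing with the trivial bound $C/\delta$, we obtain
\begin{equation}\label{eq:global}
\forall\delta\in(0,1];\qquad\cN_\delta(A(F))\le C\delta^{-d_b-\eps}.
\end{equation}
This special case also follows from the restriction theorem of \cite{ABMP}, which extends \cite{BP}. By Lemma \ref{lem:kernel}(2), it gives $\dimH A(\{t:\beta_{M,t}>b\})\le d_b$. Letting $b\uparrow1$ shows that $\dimH A(\{t:\beta_{M,t}\ge1\})\le\frac12$, which is the third case of \eqref{eq:D}.

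Now let $0<a<b<1$. For $r=2^{-n}$, set
\[
\delta=r^{2a},\qquad\lambda=\delta^\kappa,\qquad F_n=\{t\in F:A_{t+r}-A_{t-r}>\delta\}.
\]
By Theorem \ref{th:all}, every $t\in F$ with $\alpha_{M,t}<a$ belongs to infinitely many $F_n$.

Let $J$ be a closed interval of length $\delta$. If $t\in F_n$ and $A_t\in J$, then $[t-r,t+r]$ is not contained in the interval $A^{-1}(J)$, so $t$ is within distance $r$ of one of its endpoints. Thus $F_n\cap A^{-1}(J)$ is covered by two intervals of length $r$. By \eqref{eq:kappa}, $r\lambda^{-p}=(\delta/\lambda)^{1/2}$, and Lemma \ref{lem:cover} gives
\[
\cN_\lambda\bigl(J\cap A(F_n)\bigr)\le C\lambda^{-\eps}(\delta/\lambda)^{1/2}.
\]
Summing over a cover provided by \eqref{eq:global}, we find
\[
\cN_\lambda(A(F_n))\le C\lambda^{-2\eps}\delta^{1/2-d_b}\lambda^{-1/2}=C\lambda^{-D(a,b)-2\eps}.
\]
Since $\lambda$ decreases geometrically with $n$, the set $\limsup_nA(F_n)$ has Hausdorff dimension at most $D(a,b)$. By Lemma \ref{lem:kernel}(2),
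\[
\dimH A\bigl(\{t:\alpha_{M,t}<a,\ \beta_{M,t}>b\}\bigr)\le D(a,b).
\]
For $0\le a<b<1$, we apply this to $a<a'<b'<b$ and let $(a',b')\to(a,b)$. \qed

\subsection{Proof of the lower bound}

We call \emph{clock} a random finite measure $\Gamma$ on $[0,1]$ with full support, such that $\Gamma_x=\Gamma([0,x])$ is adapted to the usual filtration of $B$. The stopping times $A_t=\inf\{x:\Gamma_x>t\}\wedge1$ depend continuously on $t$. Hence $M=B\circ A$ is a continuous martingale with quadratic variation $A$ \cite[Section V.1]{RY}. An atom of $\Gamma$ corresponds to a pause of $M$, and $A$ maps Lebesgue measure on $[0,\Gamma_1]$ to $\Gamma$. For $0\le y<x<z\le1$ and $t=\Gamma_x$, we have $A_t=x$ and
\begin{align}
\Gamma([y,x))\wedge\Gamma((x,z])\ge r\quad&\Longrightarrow\quad[t-r,t+r]\subset[0,\Gamma_1]\cap A^{-1}([y,z]),\label{eq:C1}\\
\Gamma((y,z))\le r\quad&\Longrightarrow\quad A_{t+r}-A_{t-r}\ge z-y.\label{eq:C2}
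\end{align}

\subsubsection{The case $0<a<b<1$}

Fix $d\in(\frac12,d_b)$ and put $D'=\frac12+(d-\frac12)/\kappa\in(\frac12,d)$. We build a Cantor set which usually branches with dimension $d$, but which at rare generations keeps only returns of $B$ to a given level.

\medskip\noindent\textbf{1. Scales.}
Let $k_1<k_2<\cdots$ be integers, called \emph{return generations}. The other generations are \emph{ordinary}. Starting from $\ell_0=1$, define
\[
\begin{array}{lll}
\ell_{k+1}=2^{-1/d}\ell_k,&n_k=2&\text{if $k$ is ordinary;}\\[1mm]
\ell_{k+1}=\ell_k^\kappa,&n_k=\lfloor2^{-j-2}(\ell_k/\ell_{k+1})^{1/2}\rfloor&\text{if }k=k_j.
\end{array}
\]
Let $Z_k=n_0\cdots n_{k-1}$. An ordinary generation leaves $Z_k\ell_k^d$ unchanged. We can therefore choose the $k_j$ successively so large that $n_{k_j}\ge2$, $2^j=\ell_{k_j}^{o(1)}$ and $Z_{k_j}=\ell_{k_j}^{-d+o(1)}$. Then $Z_{k_j+1}=\ell_{k_j+1}^{-D'+o(1)}$. Since $\frac12<D'<d$, for all $k$ we have
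\begin{equation}\label{eq:scales}
2\le n_k\le(\ell_k/\ell_{k+1})^d,\qquad Z_k\ge\ell_k^{-D'+o(1)}.
\end{equation}

\medskip\noindent\textbf{2. Blocks and clock.}
The only block of generation $0$ is $[0,1]$. Let $J=[T,T+\ell_k]$ be a block of generation $k$.

If $k$ is ordinary, the children of $J$ are its leftmost and rightmost closed subintervals of length $\ell_{k+1}$. We call $J$ \emph{good} and put $T'=T+\ell_k$.

If $k$ is a return generation, define
\[
T_1=T,\qquad T_{i+1}=\inf\{x\ge T_i+\ell_{k+1}:B_x=B_T\},\qquad T'=T_{n_k+1}.
\]
The children of $J$ are those intervals $[T_i,T_i+\ell_{k+1}]$, $i\le n_k$, which are contained in $J$. We call $J$ good if $T'\in J$. By Lemma \ref{lem:BM}(3), every interval $U\subset[0,1]$ with $|U|\ge\ell_{k+1}$ satisfies
\begin{equation}\label{eq:returns}
\#\{i:T_i\in U\}\le C\ell_{k+1}^{-\eps}(|U|/\ell_{k+1})^{1/2}.
\end{equation}

In both cases, a good block has $n_k$ children, all contained in $[T,T']$. The \emph{markers} of $J$ are $T$ and, if $J$ is good, $T'$. Let $K_k$ be the union of the blocks of generation $k$, and define
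\[
\Gamma(\dd x)=\sum_{k\ge0}\ell_k^p\sum_y\delta_y(\dd x)+\sum_{k\ge0}\ell_{k+1}^{2p}\,\mathbf 1_{K_k\setminus K_{k+1}}(x)\,\dd x,
\]
where $y$ runs over the markers of the blocks of generation $k$.

Markers and left endpoints of blocks are stopping times, if we give them the value $+\infty$ when they do not exist. Hence $\Gamma_x$ is adapted. The set $K_k$ has measure at most $\ell_k^{1-d}$, so the density in the second sum is positive almost everywhere. By \eqref{eq:scales} and $p>d$, the atoms contributed by a block of generation $k$ and by all its descendants have total mass at most
\begin{equation}\label{eq:mass}
2\sum_{i\ge k}(\ell_k/\ell_i)^d\ell_i^p\le c\,\ell_k^p,
\end{equation}
with $c$ deterministic. Thus $\Gamma$ is a clock, and $\Gamma_1\le c+1$.

Let $K$ be the set of points which lie in an infinite nested sequence of good blocks, one of each generation, and which are not markers. Fix $x\in K$ and $t=\Gamma_x$. Each block of the corresponding sequence satisfies $T<x<T'$. We show that $t\in E(a,b)$.

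\medskip\noindent\textbf{3. The H\"older exponent.}
Consider the block of the sequence in a return generation $k$. The only markers in $(T,T')$ belong to its descendants. By \eqref{eq:mass} and \eqref{eq:kappa},
\[
\Gamma((T,T'))\le c\,n_k\ell_{k+1}^p+\ell_{k+1}^{2p}\le C\ell_k^{1/(2a)}.
\]
On the other hand, \eqref{eq:returns} with $U=[T,T']$ gives $T'-T\ge\ell_k^{1+o(1)}$. By \eqref{eq:C2}, $\pa_{A,t}\le2a$, that is, $\alpha_{M,t}\le a$.

\medskip\noindent\textbf{4. The weak scaling exponent.}
Let $\ell_{k+1}^p<r\le\ell_k^p$, and consider the block $J$ of generation $k$ in the sequence. Its two markers have mass at least $r$, so $A([t-r,t+r])\subset[T,T']$ by \eqref{eq:C1}. If $k$ is ordinary, it follows that
\begin{equation}\label{eq:close}
|M_u-M_t|\le C\ell_{k+1}^{1/2-\eps}\le Cr^{b(1-2\eps)}
\end{equation}
for all $u\in[t-r,t+r]$. If $k$ is a return generation, $B$ takes the same value at all the $T_i$. Then \eqref{eq:close} holds whenever $A_u$ equals $T'$ or lies in a child of $J$. The rest of $[T,T']$ has $\Gamma$-mass at most $\ell_{k+1}^{2p}\le r^2$. In both cases,
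\[
\int_{t-r}^{t+r}|M_u-M_t|\,\dd u\le Cr^{1+b(1-2\eps)}+Cr^2.
\]
Lemma \ref{lem:basic}(4) gives $\beta_{M,t}\ge b$. We have proved that $K\subset A(E(a,b))$.

\medskip\noindent\textbf{5. The dimension of $K$.}
Consider a block of generation $k=k_j$, conditionally on the past at its left endpoint. The variables $\zeta_i=(T_{i+1}-T_i)/\ell_{k+1}$ are distributed as the first zero of $B$ after time $1$. The arcsine law gives $\mathbb P(\zeta_i>y)\le y^{-1/2}$, and so $\mathbb E[\zeta_i\wedge y]\le2y^{1/2}$. With $y=\ell_k/\ell_{k+1}$, the probability that the block is not good is at most
\[
\mathbb P\Bigl(\sum_{i\le n_k}(\zeta_i\wedge y)\ge y\Bigr)\le2n_ky^{-1/2}\le2^{-j-1}.
\]

Choose a uniform element of $\prod_k\{1,\dots,n_k\}$, independently of $B$, and use it to select successive children as long as the blocks are good. With probability at least $\frac12$ this never stops, and it defines a point of $[0,1]$. Let $\nu$ be the conditional sub-probability law of this point given $B$. Then $\mathbb P(\nu\ne0)\ge\frac12$. Given $B$, each block of generation $k$ is selected with probability at most $1/Z_k$.

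An interval $U$ with $\ell_{k+1}\le|U|<\ell_k$ meets at most two blocks of generation $k$. It therefore meets at most $C\ell_{k+1}^{-\eps}(|U|/\ell_{k+1})^{1/2}$ blocks of generation $k+1$: this is \eqref{eq:returns} for a return generation, and is trivial otherwise. Using \eqref{eq:scales} and $D'>\frac12$, we get
\[
\nu(U)\le C\ell_{k+1}^{D'-2\eps}(|U|/\ell_{k+1})^{1/2}\le C|U|^{D'-2\kappa\eps}.
\]
In particular $\nu$ has no atoms, so it is carried by $K$. By the mass distribution principle, $\dimH K\ge D'$ with probability at least $\frac12$.

Finally, take independent martingales of this type for a sequence $d\uparrow d_b$. Each is constant after a deterministic time, so we can run them one after another on deterministic time intervals. The result is a continuous martingale. Almost surely the dimension estimate holds for infinitely many of the pieces, and $D'\to D(a,b)$.

\subsubsection{The case $a=0$ or $b\ge1$}

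Here $D(a,b)=\frac12$ and $E(a,b)\supset E(0,\infty)$, so it is enough to obtain $\dimH A(E(0,\infty))\ge\frac12$. Let $L$ be the local time of $B$ at $0$, and consider the clock
\[
\Gamma_x=g(L_x)+\int_0^xe^{-1/|B_y|}\,\dd y,\qquad g(l)=\sum_{n\ge1}2^{-n^2}\lfloor2^nl\rfloor.
\]
Let $K$ be the set of zeros $x\in(0,1)$ of $B$ such that $L_x$ is not dyadic and $L'(x)=+\infty$. A continuous non-decreasing singular function has infinite derivative almost everywhere for its own measure (de la Vall\'ee Poussin's theorem). Hence $K$ carries $\dd L$ on $(0,1)$. Since $L$ is H\"older of every order below $\frac12$, we have $\dimH K\ge\frac12$.

Let $x\in K$, $t=\Gamma_x$ and $V_n=[x-2^{-n},x+2^{-n}]$, with $n$ large. On each half of $V_n$, the function $L$ increases by at least $2^{-n}$. Moreover, $|B|\le2^{-n/3}$ on $V_n$.

Consider the open dyadic interval of length $2^{-n}$ containing $L_x$. Its preimage under $L$ is an open interval contained in $V_n$, of length at least $2^{-3n}$. Its $\Gamma$-mass is at most
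\[
\sum_{i>n}2^{i-n-i^2}+\exp(-2^{n/3})\le2^{1-n^2}.
\]
By \eqref{eq:C2}, $\alpha_{M,t}=0$.

Each half of $V_n\setminus\{x\}$ has $\Gamma$-mass at least $2^{-n^2}$, and the measure $\dd g(L)$ is carried by the zeros of $B$. For $2^{-(n+1)^2}<r\le2^{-n^2}$, \eqref{eq:C1} therefore gives
\[
\int_{t-r}^{t+r}|M_u|\,\dd u\le\int_{V_n}|B_y|\,\Gamma(\dd y)\le\exp(-2^{n/3}).
\]
This decays faster than any power of $r$, so $\beta_{M,t}=\infty$ by Lemma \ref{lem:basic}(4). The proof of Theorem \ref{th:dim} is complete. \qed

\begin{remark}
Concatenating pieces with $b=\frac12$, $a\uparrow\frac12$ and $d\uparrow1$ gives a martingale whose exceptional times have an image of dimension $1$ under $A$. Thus the null set in Corollary \ref{cor:ae} can have full dimension in the intrinsic time scale.
\end{remark}

\section{Martingales with a prescribed frontier}\label{sec:class}

Deterministic functions and distributions with a prescribed frontier were constructed by wavelet methods in \cite{GJL,Mey}; see also \cite{MR}. We solve the corresponding problem for martingales.

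Call a pair $(a,\phi)$ \emph{admissible} if $a\in[0,\infty]$, the function $\phi:\R\to(-\infty,\frac12]$ is concave, non-decreasing and $1$-Lipschitz, and
\begin{itemize}
\item $\phi(-a)=0$ when $a<\infty$;
\item $\phi$ is a non-negative constant when $a=\infty$.
\end{itemize}

\begin{theorem}\label{th:class}
Let $M$ be a continuous local martingale. Almost surely, the pair $(\alpha_{M,t},\sigma_{M,t})$ is admissible at every time $t$ near which $M$ is not constant.

Conversely, let $(a,\phi)$ be admissible and $t\ge0$. There is a Brownian integral $M=\int_0^\cdot H\,\dd W$ with $\VQ M_\infty\le1$ such that, almost surely, $\alpha_{M,t}=a$ and
\[
\forall s'\in\R;\qquad\sigma_{M,t}(s')=\Sigma_{M,t}(s')=\phi(s').
\]
\end{theorem}

As in the deterministic constructions, we place bumps at widely separated scales, according to the supporting lines of $\phi$. The role of the wavelet is played by a martingale whose path has vanishing moments with high probability. It is built in Appendix \ref{app:wavelet}.

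\begin{lemma}\label{lem:wavelet}
Let $N\ge1$ and $\eps>0$. There is a Brownian integral $(Y_x)_{x\in[0,1]}$, with a predictable integrand taking values in $\{0,1\}$, such that with probability at least $1-\eps$,
\[
Y\not\equiv0,\qquad Y_1=0,\qquad\int_0^1x^kY_x\,\dd x=0\quad(0\le k<N).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:class}]
The first part follows from Theorem \ref{th:all}, from \eqref{eq:sandwich}, from $\Phi_t\le\frac12$ and from the general properties of the classic frontier. When $\alpha_{M,t}=\infty$, we also use that a non-negative concave function on $\R$ is constant. We turn to the converse.

\medskip\noindent\textbf{1. Supporting lines.}
There are $p_n\in(0,1]$ and $q_n>0$ such that
\begin{equation}\label{eq:lines}
\liminf_n(q_n+p_ns')=\phi(s')\quad\text{for all }s'\in\R,\qquad\liminf_nq_n/p_n=a.
\end{equation}
If $a=\infty$, take $p_n=n^{-2}$ and $q_n=\phi+1/n$. Otherwise, let $(s_n)$ take each value of $\mathbf Q\cup\{-a\}$ infinitely often, let $\Lambda_n\ge\phi$ be a supporting line at $s_n$, and set
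\[
q_n+p_ns'=(1-\tfrac1n)\Lambda_n(s')+\tfrac1n(s'+a+\tfrac1n).
\]
The first limit follows from $0\le\Lambda_n(s')-\phi(s')\le|s'-s_n|$. The second holds because $p_n\ge1/n$ and $q_n-p_na\ge n^{-2}$, with equality in the latter when $s_n=-a$.

\medskip\noindent\textbf{2. The martingale.}
Let $Y^n$ be given by Lemma \ref{lem:wavelet} with $N=n$ and $\eps=2^{-n}$, extended by constants on both sides of $[0,1]$. Write $Y^{n,m}$ for its $m$-fold primitive from $0$. On the event of the lemma, the functions $Y^{n,m}$, $0\le m\le n$, are non-zero and supported in $[0,1]$. Since the integrand is bounded, $Y^n$ is almost surely H\"older of every order below $\frac12$. We can thus choose a constant $R_n\ge1$ such that, with probability at least $1-2^{1-n}$, the event of the lemma occurs and
\begin{equation}\label{eq:Rn}
\min_{m\le n}\|Y^{n,m}\|_\infty\ge R_n^{-1},\qquad|Y^n_x-Y^n_y|\le R_n|x-y|^{n/(2n+2)}\quad(x,y\in[0,1]).
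\end{equation}

Choose $w_n\in(0,1)$ successively so small that $r_n=w_n^{p_n}$ and $h_n=w_n^{q_n}$ satisfy
\[
r_{n+1}\le r_n/4,\qquad h_n\le2^{-n},\qquad R_n\le r_n^{-1/n}.
\]
Since $w_n\le r_n$, the intervals $I_n=[t+r_n,t+r_n+w_n]$ are disjoint, and $R_n\le w_n^{-1/n}$. Let $Y^n$ be driven by the rescaled increments of $W$ on $I_n$, and put
\[
M_u=\sum_{n\ge1}h_nY^n_{(u-t-r_n)/w_n}.
\]
This is a Brownian integral with $\VQ M_\infty\le\sum_nh_n^2\le1$.

By the Borel--Cantelli lemma, the above events occur for all large $n$. The finitely many other terms vanish near $t$. Hence, near $t$, the $m$-fold primitive of $M$ from $t$ is
\[
G=\sum_nG_n,\qquad G_n(u)=h_nw_n^m\,Y^{n,m}_{(u-t-r_n)/w_n},
\]
where only large $n$ occur and $G_n$ is supported in $I_n$. For $m=0$, we have $\sup_{I_n}|M|=r_n^{q_n/p_n+O(1/n)}$. Therefore $\alpha_{M,t}=\pa_{M,t}=a$.

\medskip\noindent\textbf{3. Lower bound for the frontier.}
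Let $\sigma<\phi(s')$, $m=-\lfloor\sigma\rfloor$ and $\eta=\sigma+m$. If $m=0$, then $\eta<\frac12$. If $m\ge1$, then $Y^{n,m}$ is $R_n$-Lipschitz. In both cases, \eqref{eq:Rn} and \eqref{eq:lines} give, for large $n$ and all $u\neq v$,
\[
|G_n(u)-G_n(v)|\le R_nh_nw_n^{-\sigma}|u-v|^\eta\le r_n^{-s'}|u-v|^\eta.
\]
In particular, $\|G_n\|_\infty\le r_n^{\eta-s'}$.

If $|u-v|\le\Delta/2$, then $|u-t|$ and $|v-t|$ are comparable to $\Delta$. At most two terms contribute to $G(u)-G(v)$, and for these $r_n$ is comparable to $\Delta$, so \eqref{eq:def} holds. If $|u-v|>\Delta/2$, it suffices to check that $|G(u)|+|G(v)|\le C\Delta^{\eta-s'}$. This follows from the bound on $\|G_n\|_\infty$ when $\eta>s'$, and is trivial otherwise. Thus $\Sigma_{M,t}\ge\phi$.

\medskip\noindent\textbf{4. Upper bound for the frontier.}
Suppose that $M\in C_t^{\sigma,s'}$ with $\sigma<1$ and with polynomial $P$, and define $m,\eta$ as before. If $P$ is not constant, let $k\ge1$ be the order of vanishing of $P-P(t)$ at $t$. Since $G=0$ to the left of $t$, \eqref{eq:def} forces $k\ge\eta-s'$. Then
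\[
|P(u)-P(v)|\le C|u-v|\Delta^{k-1}\le C|u-v|^\eta\Delta^{-s'}.
\]
So in all cases $G$ itself satisfies \eqref{eq:def}. Comparing an endpoint of $I_n$ with a point where $|G_n|$ is maximal, we get
\[
R_n^{-1}h_nw_n^m\le Cw_n^\eta r_n^{-s'}
\]
for all large $n$. Hence $\sigma\le\liminf_n(q_n+p_ns')=\phi(s')$. As $\phi\le\frac12$, this proves $\sigma_{M,t}\le\phi$.
\end{proof}

\begin{remark}
Suppose that $\alpha_{M,t}<\infty$, and let $c$ be the right derivative of $\Phi_t$ at $-\alpha_{M,t}$. If $c=1$, concavity forces \eqref{eq:full}. If $c<1$, every concave continuation to the left with slopes in $[c,1]$ is the frontier of a martingale with the same function $\Phi_t$.
\end{remark}

At a fixed time, the failure of \eqref{eq:full} requires some dependence between the time change and the Brownian motion. The next result applies in particular to Wiener integrals, for which it extends the formula of \cite[Theorem 4.12]{HLV} to the whole line. Its proof is a standard Gaussian small-ball argument; compare \cite{HLV,EJV}.

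\begin{proposition}\label{prop:indep}
Let $M=B\circ A$, where $A$ is continuous, non-decreasing, null at $0$ and independent of $B$. For each $t\ge0$, \eqref{eq:full} holds almost surely.
\end{proposition}

\begin{proof}
By conditioning we may take $A$ deterministic. By Theorem \ref{th:all}, it is enough to prove that $\beta_{M,t}\le b$ almost surely whenever $\frac12\pa_{A,t}<a<b$. There are a sign and a sequence $r_n\downarrow0$ such that $|A_{t\pm r_n}-A_t|\ge r_n^{2a}$. Choose $\varphi$ as in Lemma \ref{lem:kernel}(1), supported in $\pm(1,2)$. The variable
\[
X_n=\int M_{t+r_ny}\,\varphi(y)\,\dd y-M_t
\]
is the sum of $M_{t\pm r_n}-M_t$ and of an independent centred Gaussian variable. Its variance is at least $r_n^{2a}$, so $r_n^{-b}|X_n|\to\infty$ in probability. This sequence is therefore almost surely unbounded, and Lemma \ref{lem:kernel}(1) gives $\beta_{M,t}\le b$.
\end{proof}

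\begin{corollary}
For each $t\ge0$, there are two continuous martingales which have the same quadratic variation process and whose frontiers at $t$ are almost surely different.
\end{corollary}

\begin{proof}
Take $M$ from Theorem \ref{th:class} with $a=1$ and $\phi(s')=\frac{1+s'}2\wedge\frac12$. Let $M'=B'\circ\VQ M$, where $B'$ is an independent Brownian motion. Then $\beta_{M,t}=\infty$, whereas $\beta_{M',t}=1$ by Proposition \ref{prop:indep}.
\end{proof}

\appendix
\section{Proofs of the technical lemmas}\label{sec:app}

\subsection{Deterministic lemmas}\label{app:det}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
1. Let $\sigma<(s'+\pa_{f,t})\wedge0$, $m=-\lfloor\sigma\rfloor\ge1$ and $\gamma=(\sigma-s')\vee0$. Then $f_0(u)=O(|u-t|^\gamma)$. Near $t$, it follows that
\[
|f_m(u)-f_m(v)|\le C|u-v|\Delta^{\gamma+m-1}\le C|u-v|^{\sigma+m}\Delta^{\gamma-\sigma}\le C|u-v|^{\sigma+m}\Delta^{-s'}.
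\]

2. If $f\in\pC_t^{\sigma,s'}$, taking $v=t$ in \eqref{eq:def} gives $f_m(u)=O(|u-t|^{\sigma+m-s'})$. By monotonicity, $|f_m(t+2h)|\ge|h|^m|f_0(t+h)|/m!$. Hence $\sigma-s'\le\pa_{f,t}$.

3. If $f\in\pC_t^{\sigma,s'}$ with $\sigma>1$, then $f'=0$ on a punctured neighbourhood of $t$. By continuity, $f$ is constant near $t$.

4. The assumption gives $|f_1(u)-f_1(v)|\le C\Delta^{1+b}$, that is, $f\in\pC_t^{-1,-1-b}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
Let $u\le x<y\le v$, so that $|\Delta(x,y)-\Delta(u,v)|\le v-u$. If $v-u\le\Delta(u,v)/2$, the two values of $\Delta$ are comparable and the bound follows. Otherwise we must show that $|G(x)-G(y)|\le C\Delta(u,v)^{\eta-s'}$. For $\eta\le s'$ this holds because $G$ is locally bounded. For $\eta>s'$ it follows from $y-x\le\Delta(x,y)\le2\Delta(u,v)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
1. For $s'$ negative enough, $\sigma=s'+b$ is less than $1$ and $f\in C_t^{\sigma,s'}$. Take $G=f_m-P$ as in \eqref{eq:def}, normalized by $G(t)=0$. Then $G(u)=O(|u-t|^{b+m})$. Integrating by parts $m$ times and using the moments of $\varphi$, we get
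\begin{align*}
\int f_0(t+ry)\varphi(y)\,\dd y
&=\int P^{(m)}(t+ry)\varphi(y)\,\dd y+(-r)^{-m}\int G(t+ry)\varphi^{(m)}(y)\,\dd y\\
&=P^{(m)}(t)+O(r^b).
\end{align*}
The left-hand side tends to $0$ by continuity, so $P^{(m)}(t)=0$.

2. When $b<1$ no moment condition is needed, and the estimate above is uniform over the translates $\varphi(\cdot-z)$, $|z|\le1$. Thus every $t\ge0$ with $\beta_{f,t}>b$ belongs, for some integer $j$, to the set of $t\in[0,j]$ such that
\[
\Bigl|\int f(x+ry)\varphi(y)\,\dd y-f(t)\Bigr|\le jr^b\qquad\text{whenever }|x-t|\le r\le1.
\]
If $t,t'$ are in this set and $r=|t-t'|\le1$, the choice $x=t$ gives $|f(t)-f(t')|\le2j|t-t'|^b$. More distant pairs are handled by the boundedness of $f$ on $[0,j]$.
\end{proof}

\subsection{Brownian estimates}\label{app:BM}

\begin{proof}[Proof of Lemma \ref{lem:BM}]
It is enough to treat fixed $T$ and small $\eps$. The first point follows from L\'evy's modulus of continuity.

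For the second, split a dyadic interval of length $2^{-n}$ into $n^2$ equal parts. The probability that none of the corresponding increments exceeds $2^{-n/2}/n$ is $c^{n^2}$, with $c<1$. By the Borel--Cantelli lemma, for large $n$ every dyadic interval of length $2^{-n}$ in $[0,T]$ contains such an increment of $B$, and likewise of $-B$. Every short interval contains a dyadic interval of comparable length, and longer intervals only affect the constant.

For the third, we may again assume that $\lambda$ is small. Let $h=2^{-n}\le\lambda<2h$, and let $z'$ be a point of $h\mathbf Z$ nearest to $z$. Suppose that $[ih,(i+1)h]$ meets the set to be covered. For large $n$, the first point then gives $|z'|\le1/h$ and
\[
|B_{ih}-z'|\le h^{1/2-\eps/2}.
\]
For fixed $z'$, let $Z$ be the number of indices $i$ satisfying this inequality in a given window of $k$ consecutive integers. For every integer $q\ge1$, the Markov property and the bound on the Gaussian density yield
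\[
\mathbb E[Z^q]\le q!\Bigl(1+\sum_{i=1}^kh^{-\eps/2}i^{-1/2}\Bigr)^q\le q!\,\bigl(3h^{-\eps/2}k^{1/2}\bigr)^q.
\]
Hence $\mathbb P(Z>h^{-\eps}k^{1/2})\le q!\,3^qh^{q\eps/2}$. There are $O(h^{-4})$ choices of the window and of $z'$. For $q$ large, the Borel--Cantelli lemma shows that eventually $Z\le h^{-\eps}k^{1/2}$ for all of them. The interval $J$ corresponds to a window with $k\le|J|/h+2$, which gives the result.
\end{proof}

\subsection{A martingale with vanishing moments}\label{app:wavelet}

\begin{proof}[Proof of Lemma \ref{lem:wavelet}]
For $j\ge0$, split $J_j=[1-2^{-j},1-2^{-j-1}]$ into $N+1$ consecutive equal intervals $J_{j,0},\dots,J_{j,N}$. A non-zero polynomial of degree less than $N$ cannot have zero integral on $N$ non-overlapping intervals. Hence, for every $e\in\R^N$, the system
\begin{equation}\label{eq:system}
\sum_{i=0}^{N-1}c_i\int_{J_{j,i}}(1-x)^k\,\dd x=-e_k\qquad(0\le k<N)
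\end{equation}
has a unique solution. By scaling, $\|c\|_\infty\le C_N2^{jN}\|e\|_\infty$, where $C_N$ depends only on $N$.

Let $\theta_j=\theta4^{-Nj}$, with $\theta\in(0,\frac14)$ so small that $\theta_j<|J_{j,i}|$ for all $j$. We construct $Y$ in stages. At the start of $J_j$, we have $Y=0$, and we know targets $c_{j,0},\dots,c_{j,N-1}$ of modulus at most $\theta_j$. Put $c_{j,N}=0$. On $J_{j,i}$, the integrand equals $1$ until $Y$ reaches $c_{j,i}$, and $0$ afterwards.

Such a move \emph{fails} if, before it is completed, it has lasted for a time $\theta_j$ or $|Y|$ has reached $\theta_j^{1/2}$. After a failure, the integrand is set to $0$ for ever. The distance to be travelled is at most $2\theta_j$. By the reflection principle and the gambler's ruin formula, each move fails with conditional probability $O(\theta_j^{1/2})$.

At stage $0$, take $c_{0,0}=\dots=c_{0,N-1}=\theta^2$. At stage $j\ge1$, take the solution of \eqref{eq:system} for the accumulated moments
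\[
e^{(j)}_k=\int_0^{1-2^{-j}}(1-x)^kY_x\,\dd x.
\]
We check by induction that these targets have modulus at most $\theta_j$. During a stage $j$ without failure, $Y$ differs from the step function given by the targets on a set of measure at most $(N+1)\theta_j$, and there by at most $2\theta_j^{1/2}$. For $j\ge1$, the moments of this step function cancel $e^{(j)}$. For $j=0$, they are at most $\theta^2$. In both cases,
\[
\|e^{(j+1)}\|_\infty\le3(N+1)\theta_j^{3/2}.
\]
The next targets therefore have modulus at most $3(N+1)C_N8^N\theta^{1/2}\theta_{j+1}$, which is at most $\theta_{j+1}$ for $\theta$ small.

The probability that some move fails is $O\bigl((N+1)\sum_j\theta_j^{1/2}\bigr)$, which is less than $\eps$ for $\theta$ small. If no move fails, then $Y$ reaches $\theta^2$, it vanishes at the end of every stage, and $e^{(j)}\to0$. This gives the three required properties.
\end{proof}

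\end{document}
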